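\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bw}{\bm{w}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Conservative dynamics without the Jacobi identity:\\
a complete classification and the range of the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conservative system moves with velocity $\J\,dH$, where $H$ is the energy and
$\J$ is an antisymmetric field tensor. It is Hamiltonian when $\J$ satisfies the
Jacobi identity. We determine every transformation of the state space that such a
system can perform when $H$ is varied in time. If all states are mutually
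accessible, there are only three possibilities. With the Jacobi identity, the
transformations are the Hamiltonian diffeomorphisms. Without it, they are either
all the exact volume preserving diffeomorphisms, for a (possibly multivalued)
volume determined by $\J$, or all the diffeomorphisms isotopic to the identity.
The transformations are attained exactly, and nothing is assumed about the rank of
$\J$. In three dimensions every field of non-vanishing helicity, Beltrami or not,
is of the last kind. It follows that on a compact state space the second law holds
precisely for measure preserving tensors: for any other tensor, a cyclic change of
$H$ converts all but an arbitrarily small part of the thermal energy into work.
\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics rests on things that a Hamiltonian system cannot do. However
its energy function is manipulated, it cannot compress phase space, alter the
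integral invariants of Poincar\'e, or fit a ball into a narrower symplectic
cylinder \cite{Gromov85}. The first of these prohibitions is the source of entropy
and of the second law. Yet many systems conserve energy without being Hamiltonian.
Rolling bodies \cite{vdS} and the $\bm E\times\bm B$ drift in a sheared magnetic
field are examples. They obey $\dot{\bm x}=\J\,dH$ with an antisymmetric operator
$\J$ that violates the Jacobi identity. Which prohibitions survive in such
systems, and do new ones take the place of those that are lost?

Sato and Yoshida \cite{SY} raised this question for the law of maximum entropy.
They arranged antisymmetric operators in a hierarchy (Poisson, measure preserving,
Beltrami, general). They proved an H theorem for measure preserving operators with
an arbitrary Hamiltonian, and another for Beltrami operators driven by pure white
noise. The Beltrami class and its degenerate Laplacian were studied further in
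\cite{Sato,SY2}. Elsewhere, the dynamical effect of violating the Jacobi identity
has been explored numerically \cite{CC}, and criteria for an invariant measure
have been derived in nonholonomic mechanics \cite{FGM}. These works leave open
whether the hierarchy is complete. An operator with neither a symplectic form nor
an invariant volume might preserve some other structure, from which an entropy
could be built.

In this work we show that no other structure exists. Let $G$ be the group of all
transformations produced by time dependent Hamiltonians, and suppose that any
state can be reached from any other. We prove that $G$ is the Hamiltonian group,
the group of exact volume preserving diffeomorphisms, or the whole identity
component of the diffeomorphism group (Theorem~\ref{main}). Thus a violation of
the Jacobi identity, however weak and however localized, removes every symplectic
restriction everywhere. Only the volume can remain. From this we deduce that the
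second law holds for measure preserving operators and for no others
(Theorem~\ref{second}).

Let us review the closest mathematical results. Cartan's list of primitive
infinite pseudogroups \cite{Cartan,SS} suggests such an alternative at the level
of formal vector fields. It says nothing about which maps are actually attained,
and we shall not use it. Agrachev and Caponigro \cite{AC} proved that a transitive
family of vector fields generates all diffeomorphisms isotopic to the identity if
each field may be multiplied by an arbitrary function; see \cite{KL} for the
related transport of densities. That freedom is absent here, since the fields
$\J\,dH$ are not closed under multiplication by functions, and in two of our three
cases the conclusion of \cite{AC} is false. Nearest to our result is Gromov's
maximality theorem \cite[Sec.~3.4.4]{PDR}, on groups of volume preserving maps
that contain the symplectic group. Like Gromov, we add up transported copies of a
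tensor and solve the linearized problem algebraically, a device that goes back to
Nash \cite{Nash}; see also \cite[Sec.~2.3.8]{PDR}. The new points are the
classification of Sec.~\ref{sec:class}, which applies to a tensor of arbitrary and
varying rank, and the use of the divergence of the tensor to pass beyond volume
preserving maps.

The mechanism is easiest to see in three dimensions, and we describe it in
Secs.~\ref{sec:3d} and \ref{sec:ent3d}. The general theorem is stated in
Sec.~\ref{sec:gen} and proved in Secs.~\ref{sec:class} and \ref{sec:real}.
Section~\ref{sec:law} is devoted to the second law.

\section{Conservative dynamics in three dimensions}\label{sec:3d}

Let $\Omega$ be a connected open subset of $\R^3$, or the periodic box $\T^3$, and
let $\bw$ be a smooth vector field on $\Omega$. Consider
\begin{equation}
\dot{\bm x}=\bw\times\nabla H(\bm x,t),\qquad 0\le t\le 1. \label{eom3}
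\end{equation}
A smooth, compactly supported $H$ will be called a \emph{protocol}. For the
$\bm E\times\bm B$ drift we have $\bw=\bm B/B^2$, and a protocol is a time
dependent electrostatic potential. The Jacobi identity is the vanishing of the
helicity density $h=\bw\cdot\nabla\times\bw$. If $h\neq0$ throughout $\Omega$,
Chow's theorem shows that one particle can be steered to any position. In fact all
particles can be steered at once.

\begin{theorem}\label{thm3}
Suppose that any point of $\Omega$ can be carried to any other by a protocol, as
is the case when $h\ne0$ in $\Omega$. Then the end point of any compactly
supported smooth isotopy of $\Omega$, starting at the identity, is the time-one
map of \eqref{eom3} for some protocol.
\end{theorem}

This is the three-dimensional case of Theorem~\ref{main}. At each instant the
velocity \eqref{eom3} contains one free function, whereas a general velocity field
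contains three. The missing freedom is recovered in two steps. First, suppose that
a protocol produces the map $g$. If we undo $g$, apply a second protocol, and
apply $g$ again, the result is a motion of the form \eqref{eom3} in which $\bw$ is
replaced by a transported copy of itself. Many fields $\bw_1,\bw_2,\dots$ are
therefore at our disposal. Second, the identity
\begin{equation}
\sum_i\bw_i\times\nabla K_i=\sum_iK_i\,\nabla\times\bw_i
-\nabla\times\Big(\sum_iK_i\bw_i\Big)
\end{equation}
shows that the left-hand side equals a prescribed vector field $\bm W$ as soon as
\begin{equation}
\sum_iK_i\bw_i=\bm 0,\qquad \sum_iK_i\,\nabla\times\bw_i=\bm W .
\end{equation}
These equations are algebraic. They can be solved whenever the pairs
$(\bw_i,\nabla\times\bw_i)$ span $\R^6$. In Sec.~\ref{sec:class} we show that,
when all points are accessible, only an invariant measure can prevent this, and in
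three dimensions an invariant measure forces $h=0$. In Sec.~\ref{sec:real} we pass
from the linear equation to the exact flow.

\section{Entropy and diffusion in three dimensions}\label{sec:ent3d}

Take $\Omega=\T^3$ and $h\ne0$. By Moser's theorem \cite{Moser}, any two smooth
positive probability densities are related by a diffeomorphism isotopic to the
identity. By Theorem~\ref{thm3}, a protocol carries the first to the second, and
another protocol carries it back. Hence \emph{a functional of the density that
never decreases under \eqref{eom3} is constant}. This holds in particular for
Beltrami fields.

There is no conflict with the H theorem of \cite{SY}, which concerns one
particular random Hamiltonian. Indeed, the outcome of diffusion can be chosen at
will by changing the noise. Let $H=\sum_k\Gamma_k(t)H_k(\bm x)$, with independent
white noises $\Gamma_k$ in the sense of Stratonovich. The Fokker-Planck equation
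is
\begin{equation}
\frac{\partial f}{\partial t}=\frac12\nabla\cdot
\big[\bw\times\mathsf g\,\nabla\times(f\bw)\big],\qquad
\mathsf g=\sum_k\nabla H_k\otimes\nabla H_k ,\label{fp}
\end{equation}
and the case treated in \cite{SY} is $\mathsf g=I$. Given a smooth $f>0$, the
field $\bm R=\nabla\times(f\bw)$ satisfies $\bw\cdot\bm R=fh\neq0$. Let $\Pi$ be
the projection along $\bm R$ onto the plane orthogonal to $\bw$, and put
$\mathsf g=\bw\otimes\bw+\Pi^T\Pi$. This is an adapted metric, of the kind
familiar in contact geometry \cite{EG}. By Nash's embedding theorem \cite{Nash} it
has the form required in \eqref{fp}, with finitely many $H_k$. Since
$\mathsf g\bm R$ is parallel to $\bw$, the given $f$ is stationary. The vanishing
of the field charge is thus a relation between the field and the noise, and it
does not provide the system with an entropy of its own.

\section{Protocols and accessible states}\label{sec:gen}

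We now turn to $n$ dimensions. Let $\M$ be a connected smooth manifold without
boundary, of dimension $n\ge2$, and let $\J$ be a smooth bivector field on $\M$. A
bivector $B$ acts on covectors by $(B\xi)^i=B^{ij}\xi_j$. A \emph{protocol} is a
function $H\in C_c^\infty([0,1]\times\M)$, and $G$ is the set of time-one maps of
the vector fields $\J\,dH_t$. Protocols can be reversed and, after a change of
time that makes them vanish near $t=0$ and $t=1$, concatenated. So $G$ is a group.
We call $\J$ \emph{transitive} if $G$ acts transitively on $\M$. This holds if
$\J$ is invertible or, more generally, if the fields $\J\,dH$ and their Lie
brackets span every tangent space.

Fix a smooth positive measure $dV=m\,dx^1\cdots dx^n$, and set
$(\dv B)^i=m^{-1}\partial_j(mB^{ij})$. For every function $K$,
\begin{equation}
B\,dK=\dv(KB)-K\dv B,\qquad \dv(B\,dK)=-dK(\dv B). \label{key}
\end{equation}
When $dV$ is replaced by $e^\sigma dV$, the vector $\dv B$ is replaced by
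$\dv B+B\,d\sigma$. By \eqref{key}, the measure $e^\sigma dV$ is invariant for all
Hamiltonians if and only if $\vartheta=d\sigma$ solves
\begin{equation}
\dv\J+\J\vartheta=0,\qquad d\vartheta=0. \label{theta}
\end{equation}
In that case $\J$ is \emph{measure preserving} in the sense of \cite{SY}. A
solution $\vartheta$ that is closed but not exact defines a multivalued invariant
measure, that is, an invariant measure on the universal cover.

By a \emph{ball} we mean an open set $O\subset\M$ diffeomorphic to $\R^n$. Let
$\D(O)$ be the group of end points of smooth isotopies that start at the identity
and have compact support in $O$. A closed form $\vartheta$ defines on $O$ the
measure $e^\sigma dV$, with $d\sigma=\vartheta$, up to a constant factor. Let
$\D_\vartheta(O)$ be the group of end points of those isotopies that also preserve
this measure.

\begin{theorem}\label{main}
Let $\J$ be transitive. Exactly one of the following holds.
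\begin{enumerate}
\item[I.] $\J$ satisfies the Jacobi identity. Then $\J^{-1}$ is a symplectic form,
and $G$ is its group of compactly supported Hamiltonian diffeomorphisms.
\item[II.] $\J$ violates the Jacobi identity, and \eqref{theta} has a solution.
Then $n\ge4$, the solution $\vartheta$ is unique, and $G$ is the group generated
by all the $\D_\vartheta(O)$. If $\vartheta=d\sigma$ and $\M$ is oriented, $G$ is
the group of all exact volume preserving diffeomorphisms for $\mu=e^\sigma dV$.
\item[III.] Equation \eqref{theta} has no solution. Then $G$ is the group
$\mathrm{Diff}_c(\M)_0$ of end points of all compactly supported isotopies
starting at the identity.
\end{enumerate}
\end{theorem}

Here a diffeomorphism is \emph{exact} volume preserving if it is generated by
compactly supported fields $Z_t$ for which $i_{Z_t}\mu$ has a compactly supported
primitive. When $H^{n-1}_c(\M;\R)=0$, every compactly supported volume preserving
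isotopy is of this kind.

A charge moving through a smooth distribution of magnetic monopoles is of type II.
Its brackets $\{q_i,p_j\}=\delta_{ij}$, $\{p_i,p_j\}=\epsilon_{ijk}B_k(\bm q)$
define an invertible, divergence free operator on $\R^6$, and the Jacobi identity
fails wherever $\nabla\cdot\bm B\neq0$. One such point suffices to make every
compactly supported volume preserving isotopy of $\R^6$ attainable. In particular,
any ball can be squeezed into any cylinder. The fields of Theorem~\ref{thm3} are
of type III.

Transitivity is no real loss of generality. For an arbitrary $\J$, each orbit $L$
of $G$ is an immersed submanifold \cite{Sussmann}, and $\J$ restricts to a
transitive operator on $L$. A protocol on $L$ extends to $\M$ from any compact
part of $L$. So every smooth antisymmetric operator decomposes its state space
into fixed points and accessible classes of the three types.

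The proof uses two known results, which we state now.

\medskip\noindent\textit{Thurston's theorem} \cite{Thurston}; see
\cite[Chaps.~2 and 5]{Banyaga}. \textit{For $n\ge3$ the groups $\D(O)$ and
$\D_\vartheta(O)$ are perfect, that is, generated by commutators. If $O$ is a
union of balls $O_k$, they are generated by the groups $\D(O_k)$ and
$\D_\vartheta(O_k)$ respectively. The groups $\D(O)$ generate
$\mathrm{Diff}_c(\M)_0$. If $\vartheta$ is exact and $\M$ is oriented, the groups
$\D_\vartheta(O)$ generate the exact volume preserving group.}

\medskip\noindent\textit{The Nash-Moser theorem}
\cite[Part III, Theorem 1.1.3]{Hamilton}. \textit{Let $P$ be a smooth tame map
from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If the
derivative $DP$ has a smooth tame family of right inverses, then the image of $P$
contains a neighborhood of each of its points.}

\section{Geometrical classification of transitive operators}\label{sec:class}

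\subsection{The transported operators}

Let $g\in G$. Conjugation by $g$ turns the flow of $\J\,d(H_t\circ g)$ into the
flow of $(g_*\J)\,dH_t$. Therefore,
\begin{equation}
\text{the time-one map of any protocol run with $g_*\J$ in place of $\J$ belongs
to $G$.}\label{conj}
\end{equation}
In view of \eqref{key}, the relevant object at a point $x$ is the space
\begin{equation}
E_x=\operatorname{span}\big\{(g_*\J,\ \dv g_*\J)(x):g\in G\big\}
\subset\Lambda^2T_x\M\oplus T_x\M .
\end{equation}
Write $g_*dV=e^{\sigma_g}dV$. The rule for changing the measure gives
$\dv g_*B=g_*\dv B-(g_*B)\,d\sigma_g$. Hence the linear isomorphism
\begin{equation}
(B,Y)\longmapsto\big(g_*B,\ g_*Y-(g_*B)\,d\sigma_g\big) \label{action}
\end{equation}
maps $E_x$ onto $E_{g(x)}$. By transitivity the dimension of $E_x$ is constant.
Since $E$ is spanned by smooth sections, it is a smooth vector bundle. Put
\begin{equation}
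\mathcal B_x=\{B:(B,Y)\in E_x\text{ for some }Y\},\qquad
\mathcal Y_x=\{Y:(0,Y)\in E_x\}.
\end{equation}
By \eqref{action}, both $\mathcal B$ and $\mathcal Y$ are invariant under
push-forward by $G$.

\subsection{The isotropy group}

Fix $x$ and write $T=T_x\M$. Let $\Gamma$ be the closure in $GL(T)$ of the group
$\{Dg(x):g\in G,\ g(x)=x\}$, and let $\mathfrak h$ be its Lie algebra. Every
$G$-invariant tensor or subbundle is $\Gamma$-invariant at $x$. If $K$ has a
critical point at $x$ with Hessian $S$, the flow of $(g_*\J)\,dK$ fixes $x$, and
its derivative there is $\exp[t\,(g_*\J)(x)S]$. By \eqref{conj} and linearity,
\begin{equation}
BS\in\mathfrak h\quad\text{for all $B\in\mathcal B_x$ and all symmetric
$S:T\to T^*$.}\label{BS}
\end{equation}
In particular $B\xi\otimes\xi\in\mathfrak h$ for every covector $\xi$.

\begin{lemma}\label{irr}
The images of the elements of $\mathcal B_x$ span $T$, and $\Gamma$ acts
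irreducibly on $T$.
\end{lemma}

\begin{proof}
Let $\Delta_x$ be the span of these images. The distribution $\Delta$ is
$G$-invariant, so it has constant rank. It is spanned by the fields
$(g_*\J)\,dK$, whose flows preserve it, so it is involutive. Every trajectory of a
protocol stays in one leaf of $\Delta$. By transitivity one leaf is all of $\M$,
whence $\Delta_x=T$.

Let $U$ be a $\Gamma$-invariant subspace containing a vector $u\ne0$. As $S$
varies, $Su$ runs through $T^*$. By \eqref{BS}, $U$ contains the image of every
$B\in\mathcal B_x$. Thus $U=T$.
\end{proof}

\begin{lemma}\label{dich}
If $\dim\mathcal B_x=1$, then $\J$ is invertible and satisfies the Jacobi
identity. Otherwise $n\ge3$, $\Gamma\supset SL(T)$, and $\mathcal B_x=\Lambda^2T$.
\end{lemma}

\begin{proof}
The operator $\J$ vanishes nowhere, because a zero would be a fixed point of $G$.
Suppose that $\dim\mathcal B_x=1$. Then $\mathcal B$ is the line bundle spanned by
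$\J$, and $\J$ is invertible by Lemma~\ref{irr}. Let $\omega=\J^{-1}$ and
$X=\J\,dK$. The flow of $X$ preserves $\mathcal B$, so
$\mathcal L_X\omega=c\,\omega$ for some function $c$. Since $i_X\omega=\pm dK$,
this reads $i_Xd\omega=c\,\omega$. Contracting with $X$ gives $c=0$ wherever
$X\neq0$. Hence $i_Xd\omega=0$ for all $K$, and $d\omega=0$.

Now let $B,B'\in\mathcal B_x$ be linearly independent; this requires $n\ge3$.
There is a covector $\xi$ for which $u=B\xi$ and $v=B'\xi$ are independent.
Otherwise we would have $B'\xi=\lambda(\xi)B\xi$ whenever $B\xi\ne0$. Linearity
gives $\lambda(\xi)=\lambda(\eta)$ when $B\xi$ and $B\eta$ are independent. As $B$
has rank at least two, $\lambda$ would be constant, and $B'=\lambda B$.

The element $A=u\otimes\xi$ of $\mathfrak h$ sends $B'$ to
\begin{equation}
AB'+B'A^T=v\otimes u-u\otimes v=:B'',
\end{equation}
which therefore lies in $\mathcal B_x$. Let $u^\perp$ be the space of covectors
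that annihilate $u$. For $\eta\in u^\perp$ we have
$B''\eta\otimes\eta=-\eta(v)\,u\otimes\eta$, and the $\eta$ with $\eta(v)\ne0$
span $u^\perp$. By \eqref{BS}, the vector $u$ belongs to the set
\begin{equation}
\mathcal U=\{y\in T:\ y\otimes\eta\in\mathfrak h\text{ for all }\eta\in y^\perp\}.
\end{equation}
This set is invariant under $\Gamma$ and under multiplication by scalars. If
$y,z\in\mathcal U$ are independent, choose $\eta\in y^\perp$ with $\eta(z)=1$.
Then $y+z=\exp(y\otimes\eta)z\in\mathcal U$. So $\mathcal U$ is a nonzero
invariant subspace, and $\mathcal U=T$ by Lemma~\ref{irr}. The maps $y\otimes\eta$
with $\eta(y)=0$ span $\mathfrak{sl}(T)$, which proves $\Gamma\supset SL(T)$.
Finally, $\Lambda^2T$ is irreducible under $SL(T)$.
\end{proof}

The last argument is of a kind familiar from the theory of groups generated by
transvections \cite{McL}. Observe that it already excludes all intermediate
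integral invariants: once the Jacobi identity fails, no nonzero differential form
of degree $0<k<n$ is preserved by all Hamiltonians.

\subsection{The invariant measure}

\begin{proposition}\label{span}
Let $\J$ be transitive and violate the Jacobi identity. If \eqref{theta} has no
solution, then $E=\Lambda^2T\M\oplus T\M$. If it has a solution $\vartheta$, then
this solution is unique and
\begin{equation}
E=\{(B,-B\vartheta):B\in\Lambda^2T\M\}.\label{graph}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{dich}, $\mathcal B=\Lambda^2T\M$. Suppose that $\vartheta$ solves
\eqref{theta}. On the universal cover, $\J$ is divergence free for the measure
defined by $\vartheta$, and the lifted flows of all protocols preserve this
measure. So every $g_*\J$ is divergence free for it as well. This shows that $E$
is contained in the right-hand side of \eqref{graph}. Equality follows because
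$\mathcal B=\Lambda^2T\M$, and \eqref{graph} determines $\vartheta$.

It remains to produce a solution when $E\neq\Lambda^2T\M\oplus T\M$. In that case
$\mathcal Y_x\neq T$, so $\mathcal Y=0$ by Lemma~\ref{irr}. Thus $E$ is the graph
of a smooth bundle map $\ell:\Lambda^2T\M\to T\M$. For a covector $\xi$, let
$\iota\xi$ be the map $B\mapsto B\xi$. The invariance of $E$ under \eqref{action}
means that
\begin{equation}
g_*\ell=\ell+\iota\,d\sigma_g\qquad(g\in G).\label{cocycle}
\end{equation}
The class of $\ell(x)$ in $\mathrm{Hom}(\Lambda^2T,T)/\iota T^*$ is therefore
fixed by $\Gamma$, and so by $SL(T)$. A positive diagonal matrix with entries
$t_1,\dots,t_n$ acts on $\mathrm{Hom}(\Lambda^2T,T)$ through the characters
$t_k/(t_it_j)$. The exponents of such a character add up to $-1$, so they are not
all equal, and the character is nontrivial on $\{t_1\cdots t_n=1\}$. Consequently
the quotient has no nonzero fixed vector.

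As $\iota$ is injective, $\ell=-\iota\vartheta$ for a smooth $1$-form $\vartheta$,
and \eqref{cocycle} becomes $g_*\vartheta=\vartheta-d\sigma_g$. The $2$-form
$d\vartheta$ is then $G$-invariant. It vanishes, because $SL(T)$ fixes no nonzero
$2$-form when $n\ge3$. Since $(\J,\dv\J)\in E$, the form $\vartheta$ solves
\eqref{theta}.
\end{proof}

\section{Realization of a prescribed map}\label{sec:real}

Throughout this section $\J$ is transitive and of type II or III. We write
$\D_*$ for $\D_\vartheta$ in type II and for $\D$ in type III.

\subsection{The local problem}

Choose coordinates centered at an arbitrary point of $\M$. In type II, choose them
so that the local invariant measure is the Lebesgue measure. From now on
divergences are taken with respect to the Lebesgue measure of the chart. Let $O_r$
be the coordinate ball of radius $r$. By Proposition~\ref{span}, after a dilation
of the coordinates there are transported operators $\J_1,\dots,\J_N$ with the
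following property on $\overline O_1$:
\begin{itemize}
\item in type II, $\dv\J_i=0$, and the $\J_i$ form a basis of $\Lambda^2\R^n$ at
each point;
\item in type III, the pairs $(\J_i,\dv\J_i)$ form a basis of
$\Lambda^2\R^n\oplus\R^n$ at each point.
\end{itemize}

\begin{lemma}\label{local}
Let $0<r<R\le1$ and $\psi\in\D_*(O_r)$. There is $g\in G$, supported in $O_R$,
such that $g=\psi$ on $O_r$.
\end{lemma}

\begin{proof}
Such a $g$ maps $O_r$ onto itself, so the maps $\psi$ with this property form a
subgroup. By cutting an isotopy into short pieces, we may assume that $\psi$ lies
in any prescribed $C^\infty$ neighborhood of the identity.

\emph{Step 1: the nonlinear map.} Fix $r<r_1<r_2<r_3<R$, and a cutoff function
$\chi$ supported in $O_R$ and equal to $1$ on $O_{r_3}$. Regard $\overline O_1$ as
a subset of the torus $\T^n=(\R/4\mathbb Z)^n$. Choose smooth functions
$\theta_1,\dots,\theta_N$ with disjoint supports in $(0,1)$ and
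$\int\theta_i^2\,dt=1$. For $H\in C^\infty([0,1]\times\T^n)$, let $\phi^t$ be the
flow of
\begin{equation}
X_t=\sum_i\theta_i(t)\,\J_i\,d(\chi H_t).
\end{equation}
Only one $\J_i$ acts at a time. By \eqref{conj}, the map $\phi^1$ defines an
element of $G$ supported in $O_R$.

In type II we introduce a second unknown $u\in C^\infty(\T^n)$. Write
$x=(x_1,x')$, let $e_1$ be the first coordinate vector, and set
\begin{equation}
\tau(x)=x+\big[u(x)-u(0,x')\big]e_1 .
\end{equation}
In type III we omit $u$ and set $\tau=\id$. Define
\begin{equation}
P(H,u)=\phi^1\circ\tau\big|_{\overline O_r}\in C^\infty(\overline O_r,\R^n),
\end{equation}
so that $P(0,0)=\id$. We keep $(H,u)$ in a small $C^3$ neighborhood of zero. Then
$\tau$ is a diffeomorphism of $\T^n$, $\tau(\overline O_r)\subset O_{r_1}$, and
$\phi^t(\overline O_{r_2})\subset O_{r_3}$ for all $t$.

The variation of the flow is
\begin{equation}
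\delta\phi^t=D\phi^t\int_0^t(\phi^s)^*\delta X_s\,ds .\label{var}
\end{equation}
With $V=\int_0^1(\phi^s)^*\delta X_s\,ds$, we obtain
\begin{equation}
DP(\delta H,\delta u)=(D\phi^1\circ\tau)
\Big(V\circ\tau+\big[\delta u-\delta u(0,x')\big]e_1\Big).\label{DP}
\end{equation}

\emph{Step 2: a right inverse of $DP$.} On $\overline O_{r_2}$ put
\begin{equation}
\bar\J_i=\int_0^1\theta_i(t)^2\,(\phi^t)^*\J_i\,dt .
\end{equation}
These bivectors are $C^1$ close to the $\J_i$, so they have the same basis
property. In type II they are divergence free, because $\phi^t$ preserves volume.
If the functions $K_i$ are supported in $O_{r_2}$, the choice
\begin{equation}
\delta H_t=\sum_i\theta_i(t)\,K_i\circ(\phi^t)^{-1}
\qquad\text{gives}\qquad V=\sum_i\bar\J_i\,dK_i .\label{choice}
\end{equation}

Let $Z\in C^\infty(\overline O_r,\R^n)$ be the desired value of $DP$. Let
$\mathcal E$ be a linear extension operator from $\overline O_r$ to $\T^n$ that is
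bounded in every $C^k$ norm \cite{Seeley}, and define the vector field
\begin{equation}
W=\mathcal E\big[(D\phi^1\circ\tau)^{-1}Z\big]\circ\tau^{-1}.
\end{equation}
We first solve
\begin{equation}
\sum_i\bar\J_i\,dK_i+v\,e_1=W\quad\text{on }\overline O_{r_2},\qquad v(0,x')=0.
\label{lin}
\end{equation}
In type III take $v=0$, and let $(K_i)$ be the unique solution of the algebraic
system
\begin{equation}
\sum_iK_i\bar\J_i=0,\qquad\sum_iK_i\dv\bar\J_i=-W .
\end{equation}
Then \eqref{lin} follows from \eqref{key}. In type II take
$v(x)=\int_0^{x_1}\dv W(s,x')\,ds$, so that $\widetilde W=W-ve_1$ is divergence
free. The bivector
\begin{equation}
A^{jk}(x)=\int_0^1s^{n-2}\big[\widetilde W^j(sx)\,x^k-\widetilde W^k(sx)\,x^j\big]ds
\end{equation}
satisfies
$\partial_kA^{jk}=\int_0^1\partial_s[s^{n-1}\widetilde W^j(sx)]\,ds=\widetilde W^j$.
Let $(K_i)$ be the unique solution of $\sum_iK_i\bar\J_i=A$. Since
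$\dv\bar\J_i=0$, equation \eqref{key} again gives \eqref{lin}.

Now multiply $K_i$ and $v$ by a fixed cutoff function supported in $O_{r_2}$ and
equal to $1$ on $O_{r_1}$. Equation \eqref{lin} remains true on $O_{r_1}$. Define
$\delta H$ by \eqref{choice} and, in type II, put $\delta u=v\circ\tau$. Since
$\tau$ fixes the hyperplane $x_1=0$, we have $\delta u(0,x')=0$. By \eqref{DP},
$DP(\delta H,\delta u)=Z$.

\emph{Step 3: tameness.} The function spaces above are tame. Differential
operators, composition, and inversion of diffeomorphisms are smooth tame maps
\cite[Part II, Secs.~1.3, 2.2, 2.3]{Hamilton}. So are pointwise matrix inversion,
the operator $\mathcal E$, and the integrations used in Step 2. For the flow,
differentiation of the equation, Gronwall's lemma and the interpolation
inequalities give the usual estimate
$\|\phi-\id\|_{C^k}\le C_k(1+\|H\|_{C^{k+1}})$, in the variables $(t,x)$, for
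$\|H\|_{C^2}\le1$. Formula \eqref{var} expresses the derivative of $H\mapsto\phi$
through $\phi$ itself and the operations just listed. By induction all its
derivatives are tame. Hence $P$ and the right inverse of Step 2 are smooth tame.

\emph{Step 4: conclusion.} By the Nash-Moser theorem, every $\psi$ close enough to
the identity satisfies $\psi=\phi^1\circ\tau$ on $\overline O_r$ for some $(H,u)$.
In type III we take $g=\phi^1$. In type II both $\psi$ and $\phi^1$ preserve
volume, so $\det D\tau=1+\partial_1u$ equals $1$ on $\overline O_r$. Therefore
$u(x)=u(0,x')$ and $\tau=\id$ on $\overline O_r$, and again we take $g=\phi^1$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{thm3}}

If the Jacobi identity holds, then $g_*\J=\J$ for all $g\in G$. By
Lemma~\ref{dich}, $\J$ is invertible, and $G$ is the Hamiltonian group by
definition. The Liouville measure gives a solution of \eqref{theta}, so the three
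cases are mutually exclusive. In the other two cases $n\ge3$. For $n=3$ we have
$\J\,dH=\bw\times\nabla H$ in local coordinates, and \eqref{theta} says that
$\nabla\times(e^\sigma\bw)=\bm0$ locally. This implies $h=0$, so type II requires
$n\ge4$. Type I also requires $n$ to be even. Hence Theorem~\ref{thm3} follows
from Theorem~\ref{main}.

Let $\J$ be of type II or III. We remove the error that Lemma~\ref{local} leaves
outside $O_r$ by taking a commutator. Let $\psi_1,\psi_2\in\D_*(O_{1/3})$. Apply
the lemma to $\psi_1$ with radii $(1/3,2/3)$ and to $\psi_2$ with radii $(2/3,1)$.
We obtain $g_1=\psi_1a_1$ and $g_2=\psi_2a_2$ in $G$, where $a_1$ moves only
points of $O_{2/3}\setminus O_{1/3}$, and $a_2$ moves only points outside
$O_{2/3}$. The maps $a_1$ and $a_2$ commute with each other and with $\psi_1$ and
$\psi_2$. Thus
\begin{equation}
[\psi_1,\psi_2]=[g_1,g_2]\in G .
\end{equation}
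By Thurston's theorem $\D_*(O_{1/3})$ is perfect, so it is contained in $G$. The
center of the chart was arbitrary. By the same theorem, $\D_*(O)\subset G$ for
every ball $O\subset\M$. In type III this gives $G=\mathrm{Diff}_c(\M)_0$.

In type II it remains to show that the groups $\D_\vartheta(O)$ generate $G$.
Given a protocol $H$, cover its support by finitely many balls $O^{(k)}$, with a
subordinate partition of unity $\chi_k$. Divide $[0,1]$ into short intervals. On
one of them, let $\phi_k^t$ be the flow of the Hamiltonian
$(\chi_1+\dots+\chi_k)H$, with $\phi_0^t=\id$. If the interval is short enough,
the isotopy $(\phi^t_{k-1})^{-1}\phi^t_k$ has compact support in $O^{(k)}$. It
preserves the measure defined there by $\vartheta$, because both flows preserve
the measure on the universal cover. The product of these isotopies over $k$ is the
flow of $H$. This proves the assertion. The description of $G$ for exact
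$\vartheta$ is the last part of Thurston's theorem, and the uniqueness of
$\vartheta$ was shown in Proposition~\ref{span}. \hfill$\square$

\medskip
The time dependence can be supplied by one canonical degree of freedom. Take a
protocol that vanishes near $t=0$ and $t=1$, add an angle
$\alpha\in\R/\mathbb Z$ with conjugate action $I$, and use the energy
$H(\alpha,x)+I$. The extended system is autonomous and conserves energy, and its
return map on each energy level is the time-one map of the protocol. In type III,
therefore, any element of $\mathrm{Diff}_c(\M)_0$ occurs as such a return map,
however dissipative it may be.

\section{The second law}\label{sec:law}

Let $\M$ be compact, and fix a smooth Hamiltonian $H_0$. A \emph{cycle} is a
protocol equal to $H_0$ at $t=0$ and $t=1$. Every $g\in G$ is the time-one map of
a cycle: switch $H_0$ off, apply a protocol, and switch $H_0$ on again, choosing
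the middle protocol so as to compensate for the two ramps. By antisymmetry,
$dH/dt=\partial_tH$ along trajectories. The work extracted from an ensemble with
probability distribution $\nu$ is therefore
\begin{equation}
\mathcal W=\int H_0\,d\nu-\int H_0\,d(g_*\nu).
\end{equation}
Thomson's form of the second law says that thermal states are \emph{passive}:
$\mathcal W\le0$ for all cycles \cite{PW}.

\begin{theorem}\label{second}
Let $\M$ be compact and $\J$ transitive.
\begin{enumerate}
\item If $\J$ preserves a smooth positive measure $\mu$, every Gibbs state
$\nu\propto e^{-\beta H_0}\mu$ with $\beta>0$ is passive.
\item If $\J$ is not measure preserving, then for every absolutely continuous
$\nu$ and every $\epsilon>0$ there is a cycle with
\begin{equation}
\mathcal W\ge\int H_0\,d\nu-\min H_0-\epsilon .\label{work}
\end{equation}
\item If $\J$ is of type III, any smooth positive probability density can be
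carried to any other by a cycle. Every functional of such densities that never
decreases under cycles is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is classical. Since $g$ preserves $\mu$, the relative entropy
of $g_*\nu$ with respect to $\nu$ equals $-\beta\mathcal W$, and it is
non-negative. The third statement follows from Theorem~\ref{main} and Moser's
theorem, as in Sec.~\ref{sec:ent3d}.

For the second, let $x_0$ be a minimum point of $H_0$. Take a Riemannian metric
and a cut point $p$ of $x_0$. The complement of the cut locus of $p$ has full
measure, does not contain $x_0$, and is exhausted by smooth closed balls. So there
is a smooth closed ball $C$, not containing $x_0$, with $\nu(C)$ as close to $1$
as we wish. Let $C'$ be a small closed ball around $x_0$, disjoint from $C$. To
obtain \eqref{work} it suffices to find $g\in G$ with $g(C)\subset C'$. In type
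III such a $g$ exists by Theorem~\ref{main}.

The only other possibility is type II with $\vartheta$ not exact. As $n\ge4$, we
can join $C$ to $C'$ by an embedded arc in their complement along which
$\int\vartheta$ is arbitrarily large. A regular neighborhood of the union of $C$,
the arc and $C'$ is a ball $O$. For a suitable arc, the volume form $\mu$ defined
on $O$ by $\vartheta$ satisfies $\mu(C')>\mu(C)$. Choose $k\in\D(O)$ with
$k(C)\subset C'$ and $\mu(k(C))=\mu(C)$. The form $k^*\mu-\mu$ has a compactly
supported primitive $\eta$. The integral of $\eta$ over the sphere $\partial C$ is
zero, so after subtracting an exact form we may assume that its pull-back to
$\partial C$ vanishes. Moser's method \cite{Moser}, applied with $\eta$, gives
$k'\in\D(O)$ such that $k'(C)=C$ and $g=kk'$ preserves $\mu$. The same method,
applied along an isotopy from the identity to $g$, turns it into a
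$\mu$-preserving isotopy with the same end points. Thus
$g\in\D_\vartheta(O)\subset G$, and $g(C)\subset C'$.
\end{proof}

The cycle in \eqref{work} depends on the ensemble but not on the state of the
individual particle, so it involves no measurement and no feedback. Without an
invariant measure, then, no probability density is passive unless its energy is
already minimal, and no modification of the Gibbs distribution can restore the
second law.

\section{Conclusion}

We have determined the transformations available to a conservative system with an
arbitrary smooth field tensor. On each accessible class there are three geometries
and no others: symplectic, volume preserving, and unconstrained. The Jacobi
identity separates the first from the second, and the existence of an invariant
measure, possibly multivalued, separates the second from the third. For the
program of \cite{SY} the consequence is definite. Equilibrium thermodynamics
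extends from Hamiltonian systems to measure preserving operators, and it extends
no further. Beyond that class, an H theorem can describe a particular noise, but
not the system itself.

The results concern the totality of time dependent Hamiltonians. They do not
describe the long time behavior of one given autonomous system. Nor do they
estimate the size of the required protocols, which must grow as the tensor
approaches a Hamiltonian one, or decide what can be attained when only a
restricted family of Hamiltonians, such as potential forces, is available.

\end{document}
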